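\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jtau}{\langle\tau\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\mathrm{div}_x}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Asymptotic Profiles and Exact Decay Rates for the\\ Vlasov-Poisson-Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
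We determine the large time behavior of solutions near a global Maxwellian to the one-species Vlasov-Poisson-Boltzmann system in $\R^3$, for the whole range $-3<\gamma\le1$ of cutoff potentials. The solution is an explicit sum of damped plasma oscillations, a shear wave and a heat wave. The error in $L^2$ is $o(t^{-3/4})$ for integrable data, and is of the optimal order $t^{-5/4}$ for localized data. This gives the exact decay rate of each component, together with a necessary and sufficient condition for that rate to be attained. In particular, the energy and the temperature decay like $t^{-3/4}$ unless the total charge and the total energy both vanish.
\end{abstract}

\tableofcontents

\section{Introduction}

A dilute gas of electrons moving in a uniform background of ions is modeled by the one-species Vlasov-Poisson-Boltzmann (VPB) system. We study its Cauchy problem for $(x,v)\in\R^3\times\R^3$:
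\begin{equation}\label{VPB}
\left\{\begin{aligned}
&F_t+v\cdot\nabla_xF+\nabla_x\Phi\cdot\nabla_vF=\mathcal Q(F,F),\\
&\Delta_x\Phi=\int_{\R^3}F\,dv-1,\qquad F(0,x,v)=F_0(x,v)\ge0 .
\end{aligned}\right.
\end{equation}
Here $F$ is the distribution function and $\Phi$ is the electric potential. The collision operator is
\[
\mathcal Q(F_1,F_2)=\int_{\R^3}\int_{\mathbb S^2}B\,\big(F_1(v_*')F_2(v')-F_1(v_*)F_2(v)\big)\,d\eta\,dv_*,
\]
with $v'=v-[(v-v_*)\cdot\eta]\eta$ and $v_*'=v_*+[(v-v_*)\cdot\eta]\eta$. We allow hard and soft potentials with angular cutoff:
\[
B=|v-v_*|^\gamma b(\cos\theta),\quad \cos\theta=\frac{|(v-v_*)\cdot\eta|}{|v-v_*|},\quad 0\le b(\cos\theta)\le C\cos\theta,\quad -3<\gamma\le1 .
\]
The function $b$ is not almost everywhere zero, and $\gamma=1$ stands for the hard sphere model.

The existence theory for \eqref{VPB} is well developed. Renormalized solutions were constructed in \cite{Mischler}. Classical solutions near a Maxwellian were obtained for hard spheres in \cite{Guo2} on the torus and in \cite{YYZ,YZ} in $\R^3$. Hard potentials were treated in \cite{DYZ1}, moderately soft potentials in \cite{DYZ2}, and all soft potentials, without a neutrality condition, in \cite{XXZ}. The decay $t^{-1/4}$ in $L^2$, slower than for the Boltzmann equation, was found in \cite{DS}.

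Li, Yang and Zhong \cite{LYZ} described the spectrum of the linearized system for $\gamma\ge0$, in the spirit of \cite{EP}. They proved that the rate $t^{-1/4}$ is optimal for the momentum and the field, and that $t^{-3/4}$ is optimal for the density and the microscopic part. Pointwise estimates were given in \cite{LYZ2}. Several questions were left open.
\begin{itemize}
\item For the nonlinear problem, the bounds in \cite{LYZ} are $t^{-1/4}$ for the energy and $t^{-3/4+\epsilon}$ for the temperature, whereas the linear rate is $t^{-3/4}$.
\item The lower bounds require positivity conditions on the Fourier transform of the data in a ball.
\item For soft potentials there is no spectral gap. The results of \cite{XXZ} are upper bounds, with a loss $t^\epsilon$ in the microscopic part. For the Boltzmann equation without force, the analogous loss was removed only recently \cite{LWYZ}.
\end{itemize}

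For the bipolar system with hard spheres, Tan, Xu and Zhao \cite{TXZ} have identified the asymptotic profile of neutral, localized solutions. Their key step is to add the energy of the electric field to the energy mode, and we use the same correction. In the bipolar system, however, the field decays exponentially. For one species it decays only like $t^{-1/4}$, and the quadratic terms are then too large to be treated as a perturbation at the order $t^{-3/4}$. To our knowledge, the asymptotic profile for one species has not been determined for any $\gamma$.

To formulate the problem, put $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=M+\sqrt Mf$, $E=\nabla_x\Phi$ and $U=(f,E)$. Then
\begin{equation}\label{eq:f}
f_t+v\cdot\nabla_xf-E\cdot v\sqrt M=Lf+G,\qquad E=\nabla_x\Delta_x^{-1}\int f\sqrt M\,dv,
\end{equation}
where $G=G(U,U)$ and
\begin{align}
G(U_1,U_2)&=\Gamma(f_1,f_2)+\tfrac12(v\cdot E_1)f_2-E_1\cdot\nabla_vf_2,\qquad
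\Gamma(f_1,f_2)=M^{-\frac12}\mathcal Q(\sqrt Mf_1,\sqrt Mf_2),\notag\\
Lh&=\iint B\sqrt{M_*}\big(\sqrt{M_*'}h'+\sqrt{M'}h_*'-\sqrt Mh_*-\sqrt{M_*}h\big)\,d\eta\,dv_*=Kh-\nu h.\label{eq:L}
\end{align}
The operator $L$ is symmetric and commutes with orthogonal transformations of $v$. Its null space $N_0$ has the orthonormal basis
\[
\chi_0=\sqrt M,\qquad \chi_j=v_j\sqrt M\ \ (j=1,2,3),\qquad \chi_4=\tfrac1{\sqrt6}(|v|^2-3)\sqrt M .
\]
Let $\PP_0$ be the orthogonal projection onto $N_0$, let $\PP_1=I-\PP_0$, and write $\|h\|_\nu=\|\nu^{1/2}h\|_{L^2_v}$. It is classical (see \cite{CIP,Guo3,LS}) that
\begin{equation}\label{classical}
\nu(v)\sim\jv^\gamma,\qquad \nu^{-\frac12}K\nu^{-\frac12}\text{ is compact on }L^2_v,\qquad (Lh,h)\le-c\|\PP_1h\|_\nu^2 .
\end{equation}
The density $n$, the momentum $m$, the energy $q$ and the microscopic part $g$ are defined by
\[
f=n\chi_0+m\cdot v\sqrt M+q\chi_4+g,\qquad g=\PP_1f .
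\]
We denote by $m^\perp$ the divergence free part of $m$. With $\kappa=\sqrt{2/3}$, the relevant quantities of the initial perturbation are
\begin{equation}\label{consts}
\cM=\int n_0\,dx,\quad J=\int m_0\,dx,\quad \cE=\int\Big(q_0+\frac\kappa2|E_0|^2\Big)dx,\quad \cS=\cE-\kappa\cM .
\end{equation}
Thus $\cM$ is the total charge, $J$ is the total momentum, and $\cE$ is the total energy including that of the field.

In this paper we work under the same assumptions on the data as the upper bounds of \cite{LYZ,XXZ}. For every $\gamma\in(-3,1]$ we construct an explicit profile $U^\sharp$ from $n_0$, $J$ and $\cS$, and prove that
\[
\|U(t)-U^\sharp(t)\|_{L^2}=o(t^{-3/4}).
\]
Corresponding estimates hold for derivatives of order less than two and in $L^p$, $2\le p\le\infty$. For localized data the error is $O(t^{-5/4})$, and this exponent cannot be improved (Theorem \ref{main} and Section \ref{sec:sharp}).

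As a consequence (Theorem \ref{rates}), in $L^2$ we have
\begin{gather*}
\|m\|,\ \|E\|\simeq|\cM|\,t^{-\frac14},\qquad \|n\|,\ \|\PP_1f\|\simeq|\cM|\,t^{-\frac34},\\
\|q\|\simeq(|\cM|+|\cE|)\,t^{-\frac34},\qquad \|m^\perp\|\simeq|J|\,t^{-\frac34}.
\end{gather*}
Here $X(t)\simeq At^{-\alpha}$ means that $cA\le\liminf_{t\to\infty} t^\alpha X(t)\le\limsup_{t\to\infty} t^\alpha X(t)\le CA$, with $c,C>0$ independent of the solution. Each rate is therefore attained if and only if its coefficient is nonzero. We also find the exact rates when $\cM=0$. The results concern perturbative solutions with cutoff kernels, and global existence is quoted rather than reproved.

The proof has two ingredients. First, we replace the spectral decomposition by approximate eigenfunctions of the transposed operator, which exist for all $\gamma$. They reduce the macroscopic dynamics to five scalar equations. Second, we show that every quadratic term of critical size in these equations either vanishes by symmetry or oscillates at a non-resonant frequency. The oscillating terms are integrated by parts in time. This is the normal form idea of \cite{Shatah}, which was used for plasma oscillations in \cite{Guo1}. A further parity argument removes a logarithm from the error.

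The paper is arranged as follows. Section \ref{sec2} constructs the approximate eigenfunctions, and Section \ref{sec3} contains the linear decay estimates. The nonlinear results are stated and proved in Section \ref{sec4}. Section \ref{sec5} discusses the temperature and the sharpness of the error. The bilinear estimates are proved in the Appendix.

\medskip
\noindent\textbf{Notations:} We write $\hat h(\xi)=\int e^{-\ii x\cdot\xi}h\,dx$ and $\xi=s\omega$ with $s=|\xi|$. Also $\jv=(1+|v|^2)^{1/2}$ and $\jt=1+t$. The inner product of $L^2_v$ is $(\cdot,\cdot)$, and $\|\cdot\|$ is the $L^2$ norm in the variables at hand. We put $|U|^2=\|f\|_{L^2_v}^2+|E|^2$, and $\|\cdot\|_p$ is the norm of $L^p_x$, or of $L^p_x(L^2_v)$ for functions of $(x,v)$. As in \cite{LYZ}, $L^{2,1}=L^2_v(L^1_x)$. For scalar or Hilbert space valued $h(\xi)$, let
\[
[h]_k=\big\||\xi|^kh\big\|_{L^2(|\xi|\le1)} .
\]
The Schwartz class in $v$ is $\mathscr S$, and
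\[
w=\jv^{2\max(0,-\gamma)},\qquad \|h\|_Y=\|\jv wh\|_{L^2_v}+\|w\nabla_vh\|_{L^2_v}.
\]
The notation $a\lesssim b$ means $a\le Cb$, where $C$ is independent of $t$ and $\xi$. Theorem numbers in \cite{LYZ,XXZ} refer to the arXiv versions.

\section{Linear VPB and approximate spectral analysis}\label{sec2}

Put $v_\omega=v\cdot\omega$, $m_\omega=\omega\cdot\hat m$ and $E_\omega=\omega\cdot\hat E$, so that $\hat E=E_\omega\omega$. Since $(G,\chi_0)=0$, the Fourier transform of \eqref{eq:f} gives
\begin{equation}\label{Fourier}
\partial_t\hat f=(L-\ii sv_\omega)\hat f+E_\omega v_\omega\sqrt M+\hat G,\qquad \partial_tE_\omega=-m_\omega,\qquad \hat n=\ii sE_\omega .
\end{equation}
We denote the linear part of the first equation by $\hat B(\xi)\hat f$. The quantity $|\hat U|$ is the norm $\|\hat f\|_\xi$ introduced in \cite{LYZ}.

The operator $\hat B(\xi)$ is a compact perturbation of $-\nu-\ii v\cdot\xi$. If $\gamma<0$, its essential spectrum therefore contains the imaginary axis, and the decomposition in \cite[Theorem 3.4]{LYZ} is not available. We use approximate eigenvalues instead.

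\subsection{The resolvent of the collision operator}

\begin{lem}\label{lem:L}
Let $l\ge0$ and $\mu\in\{0,\pm\ii\}$.
\begin{enumerate}
\item The operator $K_l=\nu^{-1/2}\jv^lK\jv^{-l}\nu^{-1/2}$ is compact on $L^2_v$, and
\begin{equation}\label{wcoer}
\mathrm{Re}\,(\jv^{2l}Lh,h)\le-\tfrac12\|\jv^lh\|_\nu^2+C_l\|h\|_\nu^2 .
\end{equation}
\item For $A\in\mathscr S\cap N_0^\perp$, the equation $(L-\mu)\phi=A$ has a unique solution $\phi\in\mathscr S\cap N_0^\perp$. We denote it by $(L-\mu)^{-1}A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau_ah=h(\cdot+a)$ with $|a|\le1$. Collisions are translation invariant, so $L_a=\tau_aL\tau_{-a}$ is given by \eqref{eq:L} with $M(\cdot+a)$ in place of $M$. Every derivative of $\sqrt{M(v+a)}$ in $a$ is bounded by a multiple of $\mathsf m=e^{-|v|^2/8}$. Put $H=\jv^l|h|$. Since $\jv\le\langle v'\rangle\langle v_*'\rangle$,
\[
\jv^l|\partial_a^\alpha L_ah|\le C\iint B\,\mathsf m_*\Big(\sqrt{\mathsf m_*'}H'+\sqrt{\mathsf m'}H_*'+\sqrt{\mathsf m}H_*+\sqrt{\mathsf m_*}H\Big)d\eta\,dv_* .
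\]
Multiply by $|\varphi(v)|$, integrate, and apply the Cauchy-Schwarz inequality. After the changes of variables $(v,v_*)\mapsto(v',v_*')$ and $(v,v_*)\mapsto(v_*,v)$, the result is at most
\[
C\Big(\iiint B\,\mathsf m_*^2|\varphi|^2\Big)^{1/2}\Big(\iiint B\,\mathsf m_*H^2\Big)^{1/2}\le C\|\varphi\|_\nu\|H\|_\nu .
\]
Hence $a\mapsto L_a$ is $C^\infty$ in the norm of operators from $L^2(\nu\jv^{2l}dv)$ to $L^2(\nu^{-1}\jv^{2l}dv)$. In particular every $K_l$ is bounded.

The truncation $K_l^R=1_{|v|\le R}K_l1_{|v|\le R}$ is compact by \eqref{classical}. Interpolation between weighted $L^2$ spaces gives
\[
\|K_l-K_l^R\|\le\|K_0-K_0^R\|^{1/2}\|K_{2l}-K_{2l}^R\|^{1/2}\to0\qquad(R\to\infty).
\]
So $K_l$ is compact. Choosing $R$ with $\|K_l-K_l^R\|\le\frac12$ gives \eqref{wcoer}.

For the second part, let $X_l^\pm=L^2(|\nu+\mu|^{\pm1}\jv^{2l}dv)$. Multiplication by $\nu+\mu$ is an isomorphism from $X_l^+$ to $X_l^-$. Since $|\nu+\mu|\ge\nu$, the operators $K$ and $\PP_0$ are compact between these spaces. Thus $\mathcal L=L-\mu-\PP_0$ is Fredholm of index zero. It is injective because $\mathrm{Re}(\mathcal Lh,h)\le-c\|h\|_\nu^2$, and hence it is invertible for every $l$.

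Let $\phi=\mathcal L^{-1}A$. Applying $\PP_0$ gives $(1+\mu)\PP_0\phi=0$, so $\phi\perp N_0$ and $(L-\mu)\phi=A$. Finally,
\[
\tau_a\phi=(\tau_a\mathcal L\tau_{-a})^{-1}\tau_aA
\]
is a $C^\infty$ function of $a$ near $0$ with values in $X_l^+$. All derivatives of $\phi$ therefore lie in all the spaces $X_l^+$, and $\phi\in\mathscr S$.
\end{proof}

\subsection{Low frequency asymptotics of approximate eigenvalues}

Complete $\omega$ to an orthonormal frame $(\omega,c^2,c^3)$ depending measurably on $\omega$. We index the five modes by $j=-1,0,1,2,3$, and define
\begin{equation}\label{modes}
\begin{array}{llll}
z_{\pm1}=m_\omega\mp\hat n/s, &\mu_{\pm1}=\pm\ii, &\phi_{\pm1,0}=v_\omega\sqrt M,\\[1mm]
z_0=\hat q-\kappa\hat n, &\mu_0=0, &\phi_{0,0}=\chi_4,\\[1mm]
z_j=c^j\cdot\hat m, &\mu_j=0, &\phi_{j,0}=(v\cdot c^j)\sqrt M, &j=2,3.
\end{array}
\end{equation}
Let $A_j=\PP_1(v_\omega\phi_{j,0})$ and $\varphi_j=(L-\mu_j)^{-1}A_j$. None of these functions is zero. By \eqref{classical} the constants
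\[
a_0=-(L\varphi_0,\varphi_0),\quad a_2=-(L\varphi_2,\varphi_2),\quad a_1=-\tfrac12(L\varphi_1,\varphi_1),\quad b_1=\tfrac56+\tfrac12\|\varphi_1\|^2
\]
are positive, and they do not depend on the frame. Set
\begin{equation}\label{lambda}
\lambda_{\pm1}=\pm\ii+(-a_1\pm\ii b_1)s^2,\qquad \lambda_0=-a_0s^2,\qquad \lambda_2=\lambda_3=-a_2s^2 .
\end{equation}
For $\gamma\ge0$, these are the second order Taylor polynomials of the eigenvalues in \cite[Theorem 2.11]{LYZ}.

\begin{thm}\label{thm:modes}
Let $-3<\gamma\le1$. There are functions $\phi_{j,k}\in\mathscr S$, bounded in $\mathscr S$ uniformly in $\omega$, and constants $d_{j,k}$, $0\le k\le3$, with the following property. For a solution of \eqref{Fourier} and $0<s\le1$, the amplitudes
\[
y_j=\sum_{k=0}^3s^k\Big(\int\hat f\phi_{j,k}\,dv+d_{j,k}E_\omega\Big)
\]
satisfy
\begin{gather}
\Big|\partial_ty_j-\lambda_jy_j-\sum_{k=0}^3s^k\int\hat G\phi_{j,k}\,dv\Big|\lesssim s^4|\hat U|,\label{yODE}\\
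|y_j-z_j|\lesssim s|z_0|+s\|\hat g\|+s^2|\hat U|\lesssim s\|\hat f\| .\label{yz}
\end{gather}
The functions $\phi_{j,0}$ are those in \eqref{modes}, and $\phi_{j,1}=\ii\varphi_j$ for $j=0,2,3$.
\end{thm}

\begin{proof}
By rotation invariance it suffices to treat one frame. Consider pairs $\Psi=(\phi,d)$ with $\phi\in\mathscr S$, $\phi\perp\chi_0$ and $d\in\C$, with the inner product of $L^2_v\times\C$. Put
\[
y(\Psi)=\int\hat f\phi\,dv+dE_\omega,\qquad \beta(\phi)=\int\phi\,v_\omega\sqrt M\,dv .
\]
The component of $v_\omega\phi$ along $\chi_0$ is $\beta(\phi)\chi_0$, and $-\ii s\hat n=s^2E_\omega$. So \eqref{Fourier} gives
\[
\partial_ty(\Psi)=y\big((T_0+sT_1+s^2T_2)\Psi\big)+\int\hat G\phi\,dv,
\]
where
\[
T_0\Psi=\big(L\phi-d\,v_\omega\sqrt M,\ \beta(\phi)\big),\quad T_1\Psi=\big(-\ii(v_\omega\phi-\beta(\phi)\chi_0),\ 0\big),\quad T_2\Psi=(0,\beta(\phi)).
\]
This is a regular perturbation problem in $s$.

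Let $\mathsf R_2,\mathsf R_3$ be the reflections of $v$ in the planes orthogonal to $c^2,c^3$. They act on $\phi$, leave $d$ fixed, and commute with each $T_k$. For $j=0,\pm1$ we work among pairs which are even under both reflections. For $j=2,3$ we work among pairs which are odd under $\mathsf R_j$ and even under the other reflection.

In each class, $T_0$ is the orthogonal sum of $L$, acting in $N_0^\perp$, and a skew-adjoint matrix with simple eigenvalues. These eigenvalues are the $\mu_j$, with eigenvectors
\[
\Psi_{\pm1,0}=(\phi_{\pm1,0},\mp\ii),\qquad \Psi_{j,0}=(\phi_{j,0},0)\quad(j=0,2,3).
\]
By Lemma \ref{lem:L}, $\mu_j-T_0$ can be inverted within the class on the orthogonal complement of $\Psi_{j,0}$. We can therefore solve successively
\[
(\mu_j-T_0)\Psi_{j,k}=T_1\Psi_{j,k-1}+T_2\Psi_{j,k-2}-\sum_{r=1}^k\lambda_{j,r}\Psi_{j,k-r},\qquad \Psi_{j,k}\perp\Psi_{j,0},
\]
for $k=1,2,3$. Here $\Psi_{j,-1}=0$, and $\lambda_{j,k}$ is chosen to make the right side orthogonal to $\Psi_{j,0}$.

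The involution $(\phi,d)\mapsto(\phi(-v),-d)$ commutes with $T_0,T_2$ and anticommutes with $T_1$. By induction, the parity of $\Psi_{j,k}$ is $(-1)^k$ times that of $\Psi_{j,0}$, and $\lambda_{j,1}=\lambda_{j,3}=0$. Using $v_\omega^2\sqrt M=\chi_0+\kappa\chi_4+A_1$ and $v_\omega\chi_4=\kappa v_\omega\sqrt M+A_0$, we find
\[
\Psi_{\pm1,1}=(\ii\varphi_{\pm1}\mp\kappa\chi_4,\,0),\qquad \Psi_{0,1}=(\ii\varphi_0,\,-\ii\kappa),\qquad \Psi_{j,1}=(\ii\varphi_j,\,0)\quad(j=2,3).
\]
The formula $\lambda_{j,2}\|\Psi_{j,0}\|^2=(T_1\Psi_{j,1}+T_2\Psi_{j,0},\Psi_{j,0})$ then gives
\[
2\lambda_{\pm1,2}=\pm\tfrac53\ii+(\varphi_{\pm1},A_1),\qquad \lambda_{j,2}=(\varphi_j,A_j)\quad(j=0,2,3).
\]
Since $A_j=(L-\mu_j)\varphi_j$, these values agree with \eqref{lambda}.

Write $\Psi_{j,k}=(\phi_{j,k},d_{j,k})$. By construction, $(T_0+sT_1+s^2T_2-\lambda_j)\sum_ks^k\Psi_{j,k}=O(s^4)$ in $L^2_v\times\C$, which proves \eqref{yODE}. Estimate \eqref{yz} follows from the formulas for $\Psi_{j,0}$ and $\Psi_{j,1}$, together with $\hat n=\ii sE_\omega$ and $\hat q=z_0+\kappa\hat n$.
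\end{proof}

\section{Time-decay estimates for linearized VPB}\label{sec3}

\subsection{The microscopic semigroup}

Let $Q(\xi)=L-\ii\PP_1(v\cdot\xi)\PP_1$ on $N_0^\perp$. Put $\beta_{\pm1}=\frac12$ and $\beta_j=1$ for $j=0,2,3$. Applying $\PP_1$ to \eqref{Fourier} gives
\begin{equation}\label{eq:g}
\partial_t\hat g=Q(\xi)\hat g-\ii s\sum_{j=-1}^3\beta_jz_jA_j-\ii\kappa s\hat nA_0+\PP_1\hat G .
\end{equation}
The next lemma uses the interpolation of velocity weights from \cite{SG}.

\begin{lem}\label{lem:Q}
For $|\xi|\le1$ and $h_0\in N_0^\perp$, we have $\|e^{tQ(\xi)}h_0\|\le C\jt^{-2}\|wh_0\|$.
\end{lem}

\begin{proof}
The function $h=e^{tQ(\xi)}h_0$ satisfies $\frac d{dt}\|h\|^2\le-c\|h\|_\nu^2$. For $\gamma\ge0$ this gives exponential decay.

Let $\gamma<0$. Then $Q(\xi)$ is a bounded perturbation of $-\ii v\cdot\xi$ in $L^2(w^2dv)$, so the semigroup also acts in that space. By \eqref{wcoer} and $|(\PP_0(v\cdot\xi)h,w^2h)|\lesssim\|h\|_\nu^2$, we have $\frac d{dt}\|wh\|^2\lesssim\|h\|_\nu^2$. Since $\int_0^\infty\|h\|_\nu^2dt\lesssim\|h_0\|^2$, it follows that $\|wh\|\lesssim\|wh_0\|$. H\"older's inequality gives $\|h\|\lesssim\|h\|_\nu^{4/5}\|wh\|^{1/5}$. Therefore
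\[
\frac d{dt}\|h\|^2\le-c\,\|wh_0\|^{-1/2}\|h\|^{5/2},
\]
and the lemma follows by integration.
\end{proof}

\subsection{The five macroscopic modes}

Put $I_j(h)(t)=\int_0^te^{\lambda_j(t-\tau)}h(\tau)\,d\tau$. We call a function $\cN(t,\xi)$ \emph{admissible} if
\[
\sup_{|\xi|\le1}|\cN(t,\xi)|\lesssim\jt^{-\frac12},\qquad [\cN(t)]_1\lesssim\jt^{-\frac74}.
\]

\begin{lem}\label{lem:scalar}
Let $\cN$ and $\tilde\cN$ be admissible. Suppose that $|R|\lesssim s^2|\tilde\cN|+s^4|\hat U|$, where $[\hat U]_0\lesssim\jt^{-1/4}$ and $[\hat U]_3\lesssim\jt^{-7/4}$.
\begin{enumerate}
\item For $k=-1$ and for $0\le k<2$,
\begin{equation}\label{sc1}
[I_j(s\cN+R)]_k\lesssim\jt^{-\frac34-\frac k2},\qquad [I_j(R)]_0\lesssim\jt^{-\frac54}.
\end{equation}
\item Suppose that for $t\ge1$ we have $\cN=\sum_le^{\ii lt}H_l+\cN^*$, where the sum is over finitely many integers $l$ with $\ii l\ne\mu_j$, and
\begin{equation}\label{slow}
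\sup_{|\xi|\le1}|H_l|\lesssim1,\qquad \sup_{|\xi|\le1}|\partial_tH_l|\lesssim t^{-\frac32},\qquad [H_l]_0\lesssim t^{-\frac54}.
\end{equation}
Then for $t\ge2$,
\begin{equation}\label{sc2}
[I_j(s\cN)]_0\lesssim t^{-\frac54}+\int_1^{t/2}\big[e^{-cs^2t}\cN^*(\tau)\big]_1d\tau+t^{\frac12}\sup_{t/2\le\tau\le t}[\cN^*(\tau)]_0 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We use $|e^{\lambda_jt}|\le e^{-2cs^2t}$ and the elementary bounds
\[
[e^{-cs^2t}]_r\lesssim\jt^{-\frac34-\frac r2}\quad(r\ge-1),\qquad \sup_{s\le1}s^re^{-cs^2t}\lesssim\jt^{-\frac r2}\quad(r\ge0).
\]
Splitting the integrals at $t/2$, we get
\begin{align*}
[I_j(s\cN)]_k&\lesssim\jt^{-\frac54-\frac k2}\int_0^t\jtau^{-\frac12}d\tau+\jt^{-\frac74}\int_0^t\jtau^{-\frac k2}d\tau&&(0\le k<2),\\
[I_j(s^2|\tilde\cN|)]_0&\lesssim\jt^{-\frac74}\int_0^t\jtau^{-\frac12}d\tau,\\
[I_j(s^4|\hat U|)]_k&\lesssim\jt^{-2-\frac k2}\int_0^t\jtau^{-\frac14}d\tau+\jt^{-\frac74}\int_0^t\jtau^{-\frac{k+1}2}d\tau&&(-1\le k<2).
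\end{align*}
Moreover $[I_j(s\cN)]_{-1}\lesssim\int_0^t\langle t-\tau\rangle^{-3/4}\jtau^{-1/2}d\tau\lesssim\jt^{-1/4}$. These estimates remain valid with $e^{\lambda_j(t-\tau)}$ replaced by its modulus, and $s|\tilde\cN|$ is admissible. This proves \eqref{sc1}.

For the second part, the interval $0\le\tau\le1$ contributes $O(t^{-5/4})$. The term $\cN^*$ contributes the last two terms of \eqref{sc2}. The function $\ii l-\lambda_j(s)$ does not vanish on $[0,1]$, so it is bounded away from zero there. Integration by parts gives
\[
\int_1^te^{\lambda_j(t-\tau)+\ii l\tau}sH_l\,d\tau=\frac s{\ii l-\lambda_j}\Big(e^{\ii lt}H_l(t)-e^{\lambda_j(t-1)+\ii l}H_l(1)-\int_1^te^{\lambda_j(t-\tau)+\ii l\tau}\partial_\tau H_l\,d\tau\Big).
\]
By \eqref{slow}, the norm $[\,\cdot\,]_0$ of this expression is at most $Ct^{-5/4}+C\int_1^t\langle t-\tau\rangle^{-5/4}\tau^{-3/2}d\tau\lesssim t^{-5/4}$.
\end{proof}

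\section{The original nonlinear problem}\label{sec4}

\subsection{Upper bounds}

We first recall the known results that we use. Let $N\ge4$ and $F_0\ge0$.

\medskip
\noindent\emph{Hard spheres and hard potentials.} Let $W=\jv$ for hard spheres. For $0\le\gamma<1$ let $W=\jv^le^{a|v|}$, with $l\ge1$ and $a>0$. Assume that
\begin{equation}\label{Ahard}
\sum_{|\alpha|+|\beta|\le N}\|W\partial_x^\alpha\partial_v^\beta f_0\|+\|f_0\|_{L^{2,1}}\quad\text{is sufficiently small.}
\end{equation}
By \cite[Theorems 4.1 and 4.4]{LYZ}, the global solution satisfies $\|U\|\lesssim\jt^{-1/4}$ and
\begin{equation}\label{Khard}
\|n\|+\sum_{1\le|\alpha|\le4}\|\partial_x^\alpha\PP_0f\|+\sum_{|\alpha|+|\beta|\le4}\|\jv\partial_x^\alpha\partial_v^\beta\PP_1f\|\lesssim\jt^{-\frac34}.
\end{equation}

\noindent\emph{Soft potentials.} Let $-3<\gamma<0$, $\frac34<p_0<1$, $l_2>N+\frac12$, and let $a>0$ be small. Take
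\[
\ell\ge\max\Big\{\frac{2N-1}{1-p_0},\ \frac{2(2p_0-1)l_2}{4p_0-3}+1,\ l_2+\frac2{|\gamma|}\Big\},\qquad W_\beta=\jv^{|\gamma|(\ell-|\beta|)/2}.
\]
Assume that
\begin{equation}\label{Asoft}
\sum_{|\alpha|+|\beta|\le N}\|W_\beta e^{a\jv^2}\partial_x^\alpha\partial_v^\beta f_0\|+\|\jv^{|\gamma|l_2/2}f_0\|_{L^{2,1}}\quad\text{is sufficiently small.}
\end{equation}
By \cite[Theorem 1.1]{XXZ}, there is a unique global solution, and
\begin{equation}\label{Ksoft}
\|W_\beta\partial_x^\alpha\partial_v^\beta f\|+\|\partial_x^\alpha E\|\lesssim\jt^{-\frac14-\frac{|\alpha|}2},\qquad |\alpha|+|\beta|\le3 .
\end{equation}

\begin{lem}\label{lem:upper}
Under \eqref{Ahard} or \eqref{Asoft}, the solution satisfies
\begin{gather}
\Lambda_k(t):=\|\nabla_x^kU\|\lesssim\jt^{-\frac14-\frac k2}\quad(0\le k\le3),\qquad \|U\|_\infty\lesssim\jt^{-1},\label{H1}\\
\|wG\|\lesssim\jt^{-\frac54}\big(\jt\|U\|_\infty\big)^{\frac1{14}},\qquad \|w\nabla_xG\|\lesssim\jt^{-\frac74}.\label{H2}
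\end{gather}
\end{lem}

\begin{proof}
We use the inequalities
\begin{equation}\label{Agmon}
\|h\|_\infty+\|\nabla_xh\|_3\lesssim\|\nabla_xh\|^{\frac12}\|\nabla_x^2h\|^{\frac12},\qquad \|h\|_6\lesssim\|\nabla_xh\|,
\end{equation}
which hold for Hilbert space valued functions.

Let $\gamma<0$. Then \eqref{H1} follows from \eqref{Ksoft} and \eqref{Agmon}. The choice of $\ell$ gives $W_0\ge\jv w$, and $W_\beta\ge w$ for $|\beta|=1$. Hence $\|\nabla_x^kf\|_{L^2_xY}\lesssim\jt^{-1/4-k/2}$ for $k\le2$, and $\|f\|_{L^\infty_xY}\lesssim\jt^{-1}$. Now \eqref{H2} follows from \eqref{bil3}.

Let $\gamma\ge0$, so that $w=1$. By \eqref{Khard},
\[
\Lambda_1+\dots+\Lambda_4+\|\nabla_xf\|_{H^2_xY}\lesssim\jt^{-\frac34},\qquad \|f\|_{L^2_xY}\lesssim\jt^{-\frac14}.
\]
We apply \eqref{bil2} and Leibniz' rule. The products $|\nabla_x^rU|\,\|\nabla_x^{k-r}f\|_Y$ are estimated in $L^\infty\times L^2$, $L^3\times L^6$ or $L^2\times L^\infty$, according as $r=0$, $r=1$ or $r\ge2$. This gives
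\begin{equation}\label{Ghard}
\begin{gathered}
\|G\|_1\lesssim\jt^{-\frac12},\qquad \|G\|\lesssim\jt^{-\frac14}\|U\|_\infty,\\
\|\nabla_x^kG\|\lesssim\jt^{-\frac34}\Big(\sqrt{\Lambda_1\Lambda_2}+\sum_{2\le r\le k}\Lambda_r\Big)\qquad(k=1,2,3).
\end{gathered}
\end{equation}
By \cite[Theorems 2.11 and 3.4]{LYZ}, the semigroup is the sum of five low frequency modes and an exponentially decaying part. The eigenfunctions are bounded in $\|\cdot\|_\xi$ and have microscopic part $O(s)$. Consequently
\begin{align*}
\|e^{t\hat B(\xi)}h\|_\xi&\lesssim e^{-c\min(1,s^2)t}\|h\|_\xi,\\
\|e^{t\hat B(\xi)}\PP_1h\|_\xi&\lesssim(se^{-cs^2t}+e^{-ct})\|h\|\qquad(s\le1).
\end{align*}
We have $\|\hat f_0\|_\xi\lesssim s^{-1}$ for $s\le1$, and $\|\hat G\|_\xi=\|\hat G\|$. Using the bound on $\|G\|_1$ for $\tau\le t/2$, Duhamel's formula gives for $k=2,3$
\begin{equation}\label{Duh}
\Lambda_k(t)\lesssim\jt^{-\frac14-\frac k2}+\int_{t/2}^t\big[\|e^{(t-\tau)\hat B}\hat G\|_\xi\big]_kd\tau+\int_0^te^{-c(t-\tau)}\|\nabla_x^kG\|\,d\tau .
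\end{equation}

Take $k=2$ and put $Z(t)=\sup_{\tau\le t}\jtau^{5/4}\Lambda_2(\tau)$. By \eqref{Ghard}, $\|\nabla_x^2G\|\lesssim\jtau^{-3/2}$ and $\|\nabla_xG\|\lesssim\jtau^{-7/4}Z(t)^{1/2}$ for $\tau\le t$. The first integrand in \eqref{Duh} is at most $C\langle t-\tau\rangle^{-1/2}\|\nabla_xG\|$. Hence $Z\lesssim1+Z^{1/2}$, and $Z$ is bounded. This proves \eqref{H2}, and also \eqref{H1} except for $k=3$.

For $k=3$, the inequality $\Lambda_3\le\sqrt{\Lambda_2\Lambda_4}\lesssim\jt^{-1}$ gives $\|\nabla_x^3G\|\lesssim\jt^{-7/4}$. The collision invariants give
\begin{equation}\label{P0G}
\PP_0G=nE\cdot v\sqrt M+\kappa(E\cdot m)\chi_4,
\end{equation}
so $\|\nabla_x^2\PP_0G\|\lesssim\|U\|_\infty\Lambda_2\lesssim\jt^{-9/4}$. Treating $\PP_0G$ and $\PP_1G$ separately, we bound the first integrand in \eqref{Duh} by
\[
C\langle t-\tau\rangle^{-\frac12}\jtau^{-\frac94}+C\langle t-\tau\rangle^{-\frac32}\jtau^{-\frac74}.
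\]
Therefore $\Lambda_3\lesssim\jt^{-7/4}$.
\end{proof}

From now on we use only \eqref{H1}, \eqref{H2} and $f_0\in L^{2,1}$, $wf_0\in L^2$. Smallness plays no further role.

\subsection{Asymptotic profile}

With the constants \eqref{consts}, define $z_j^\sharp=e^{\lambda_jt}Z_j$, where
\[
Z_{\pm1}=\omega\cdot J\mp\hat n_0(\xi)/s,\qquad Z_0=\cS,\qquad Z_j=c^j\cdot J\quad(j=2,3).
\]
The profile is $U^\sharp=(f^\sharp,E^\sharp)$, with $E^\sharp=\nabla_x\Delta_x^{-1}n^\sharp$ and $f^\sharp=n^\sharp\chi_0+m^\sharp\cdot v\sqrt M+q^\sharp\chi_4+g^\sharp$. Writing $\vartheta=t+b_1s^2t$, its components are
\begin{equation}\label{profile}
\left\{\begin{aligned}
\hat n^\sharp&=e^{-a_1s^2t}\big(\hat n_0\cos\vartheta-\ii\,\xi\cdot J\sin\vartheta\big),\\
\hat m^\sharp&=e^{-a_1s^2t}\big(\omega\cdot J\cos\vartheta-\ii s^{-1}\hat n_0\sin\vartheta\big)\omega+e^{-a_2s^2t}\big(J-(\omega\cdot J)\omega\big),\\
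\hat q^\sharp&=\kappa\hat n^\sharp+e^{-a_0s^2t}\cS,\\
\hat g^\sharp&=\ii s\sum_{j=-1}^3\beta_jz_j^\sharp\varphi_j .
\end{aligned}\right.
\end{equation}
The first three lines say that the quantities \eqref{modes} formed from $U^\sharp$ are the $z_j^\sharp$.

\begin{thm}\label{main}
Let $-3<\gamma\le1$, and assume \eqref{Ahard} if $\gamma\ge0$ and \eqref{Asoft} if $\gamma<0$.
\begin{enumerate}
\item For $0\le k<2$ and $2\le p\le\infty$, as $t\to\infty$,
\begin{equation}\label{main1}
\big\||\nabla_x|^k(U-U^\sharp)\big\|=o\big(t^{-\frac34-\frac k2}\big),\qquad \|U-U^\sharp\|_p=o\big(t^{-\frac32(1-\frac1p)}\big).
\end{equation}
Moreover $\|\PP_1f-g^\sharp\|=O(t^{-5/4})$, and this improves to $o(t^{-5/4})$ if $\cM=0$.
\item If in addition
\begin{equation}\label{moments}
\int\big(|x|^2|n_0|+|x||m_0|+|x||q_0|\big)dx<\infty,
\end{equation}
then for $t\ge1$,
\begin{equation}\label{main2}
\|f(t)-f^\sharp(t)\|+\|E(t)-E^\sharp(t)\|\le Ct^{-\frac54}.
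\end{equation}
\end{enumerate}
\end{thm}

We begin by writing the nonlinear terms in divergence form. Let
\[
\psi=(-\Delta_x)^{-1}\mathrm{curl}\,m,\qquad \Sigma=E\otimes E-\tfrac12|E|^2I .
\]
Then $m^\perp=\mathrm{curl}\,\psi$ and $\partial_tE=-(m-m^\perp)$. Since $\mathrm{curl}\,E=0$,
\begin{equation}\label{divform}
nE=\dv\Sigma,\qquad E\cdot m^\perp=\dv(\psi\times E),\qquad E\cdot m=-\tfrac12\partial_t|E|^2+E\cdot m^\perp .
\end{equation}

Let $\mathbb X$ be the Hilbert space with norm $\|\jv^8\phi\|_{H^2_v}$. By \eqref{bil1}, the bilinear map
\[
\cG(U_1,U_2)=\big(G(U_1,U_2),\,E_1\otimes E_2\big)\in\mathbb X^*\times\C^{3\times3}
\]
satisfies $|\cG(U_1,U_2)|\lesssim|U_1||U_2|$ at each point $x$. For $\cG=\cG(U,U)$, \eqref{H1} gives
\begin{equation}\label{cG}
\|\cG\|_1\lesssim\jt^{-\frac12},\qquad \|\cG\|\lesssim\jt^{-\frac54},\qquad \|\nabla_x\cG\|\lesssim\jt^{-\frac74}.
\end{equation}
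In particular $|\hat\cG|$ is admissible. Put $c^{\pm1}=\omega$ and $c^0=0$, and define linear functionals, bounded uniformly in $\omega$, by
\[
\Xi_j\hat\cG=\ii\,c^j\cdot\hat\Sigma\omega+\int\hat G\phi_{j,1}\,dv .
\]

Let $\tilde y_j=y_j$ for $j\ne0$, and let $\tilde y_0=y_0+\frac\kappa2\widehat{|E|^2}$, as in \cite{TXZ}. By \eqref{yODE}, \eqref{P0G} and \eqref{divform}, for $s\le1$,
\begin{equation}\label{ytilde}
\begin{gathered}
\partial_t\tilde y_j=\lambda_j\tilde y_j+s\cN_j+R_j,\\
\cN_j=\Xi_j\hat\cG+\delta_{j0}\,\ii\kappa\,\omega\cdot\widehat{\psi\times E},\qquad |R_j|\lesssim s^2|\hat\cG|+s^4|\hat U| .
\end{gathered}
\end{equation}
Hence
\begin{equation}\label{rep}
\tilde y_j-z_j^\sharp=e^{\lambda_jt}\rho_j+I_j(s\cN_j+R_j),\qquad \rho_j(\xi)=\tilde y_j(0,\xi)-Z_j .
\end{equation}
The functions $m_0,q_0,n_0,|E_0|^2$ are integrable, and $\|\hat f_0(\xi)\|\le\|f_0\|_{L^{2,1}}$. By \eqref{yz} and \eqref{consts}, $\rho_j$ is therefore bounded for $s\le1$ and tends to $0$ as $\xi\to0$.

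High frequencies are harmless. For $t\ge1$, \eqref{H1} and \eqref{profile} give
\begin{equation}\label{high}
\int_{|\xi|\ge1}|\xi|^6\big(|\hat U|^2+|\hat U^\sharp|^2\big)d\xi\lesssim t^{-\frac72}.
\end{equation}

\begin{lem}\label{lem:first}
For $t\ge1$ and $0\le k<2$,
\begin{gather}
\big\||\nabla_x|^k(U-U^\sharp)\big\|\lesssim t^{-\frac34-\frac k2},\qquad \|g-g^\sharp\|\lesssim t^{-\frac54},\label{first}\\
\|\psi\|\lesssim t^{-\frac14},\qquad \|\psi\|_\infty\lesssim t^{-1},\qquad \|\partial_t\psi\|\lesssim t^{-\frac54}.\label{psi}
\end{gather}
All the $\cN_j$ are admissible. If $\cM=0$, then $\|g-g^\sharp\|=o(t^{-5/4})$ provided that \eqref{main1} holds.
\end{lem}

\begin{proof}
By \eqref{H1}, $[\hat U]_{k+1}\lesssim\jt^{-3/4-k/2}$. By \eqref{H2}, $[w\hat G]_k\lesssim\jt^{-5/4-\min(k,1)/2}$. Since $s|z_j|\lesssim s|\hat U|$, Lemma \ref{lem:Q} applied to \eqref{eq:g} gives
\begin{equation}\label{gk}
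[\hat g]_k\lesssim\jt^{-2}+\int_0^t\langle t-\tau\rangle^{-2}\jtau^{-\frac34-\frac k2}d\tau\lesssim\jt^{-\frac34-\frac k2}.
\end{equation}

For $j\ne0$, $\cN_j$ is admissible by \eqref{cG}. Then \eqref{rep}, \eqref{sc1} and \eqref{yz} give
\begin{equation}\label{zk}
[z_j-z_j^\sharp]_k\lesssim\jt^{-\frac34-\frac k2}
\end{equation}
for $k=-1$ and $0\le k<2$. Take $j=2,3$ and $k=-1,0,1$, and use \eqref{H1} for $|\xi|\ge1$. We obtain
\[
\|\psi\|\lesssim\jt^{-\frac14},\qquad \|m^\perp\|\lesssim\jt^{-\frac34},\qquad \|\nabla_xm^\perp\|\lesssim\jt^{-\frac54}.
\]
By \eqref{Agmon}, $\|\psi\|_\infty\lesssim\jt^{-1}$. Moreover $\|\psi\times E\|_1\lesssim\jt^{-1/2}$ and $\|E\cdot m^\perp\|\lesssim\jt^{-7/4}$, so $\cN_0$ is admissible. Since $[\widehat{|E|^2}]_k\lesssim\jt^{-3/4-k/2}$ by \eqref{cG}, estimate \eqref{zk} also holds for $j=0$ and $0\le k<2$.

For $s\le1$ we have
\begin{equation}\label{recon}
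|\hat U-\hat U^\sharp|\lesssim\sum_j|z_j-z_j^\sharp|+\|\hat g-\hat g^\sharp\| ,
\end{equation}
and $\hat g^\sharp$ obeys the same bound \eqref{gk} as $\hat g$. With \eqref{high}, this proves the first estimate in \eqref{first}.

Next, $L\varphi_j=A_j+\mu_j\varphi_j$, so
\[
(\partial_t-L)\hat g^\sharp=-\ii s\sum_j\beta_jz_j^\sharp A_j+\ii s\sum_j\beta_j(\lambda_j-\mu_j)z_j^\sharp\varphi_j .
\]
Subtracting this from \eqref{eq:g}, we find $(\partial_t-Q(\xi))(\hat g-\hat g^\sharp)=S\in N_0^\perp$, where for $s\le1$
\begin{equation}\label{source}
\|wS\|\lesssim s\sum_j|z_j-z_j^\sharp|+s^2|\hat U|+s^2\sum_j|z_j^\sharp|+\|w\hat G\| .
\end{equation}
Thus $[wS]_0\lesssim\jt^{-5/4}$. Lemma \ref{lem:Q} and \eqref{high} give the second estimate in \eqref{first}.

Suppose that $\cM=0$ and that \eqref{main1} holds. Then $\hat n_0(\xi)\to0$ as $\xi\to0$. By dominated convergence, $[z_j^\sharp]_2=o(t^{-5/4})$ and $\|U\|=o(t^{-1/4})$. Interpolation with $\Lambda_3$ gives $\Lambda_2=o(t^{-5/4})$ and $\|U\|_\infty=o(t^{-1})$. By \eqref{H2}, and by \eqref{main1} with $k=1$, every term of \eqref{source} is now $o(t^{-5/4})$ in $[\,\cdot\,]_0$. Hence $\|g-g^\sharp\|=o(t^{-5/4})$.

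It remains to estimate $\partial_t\psi$. For $j=2,3$ and all $\xi\neq0$, \eqref{Fourier} gives
\[
\partial_tz_j=-\ii s\int\hat gA_j\,dv+\ii s\,c^j\cdot\hat\Sigma\omega .
\]
The function $A_j$ is odd under the reflection $\mathsf R_j$, while $\varphi_r$ is even under $\mathsf R_j$ for $r\ne j$. So $|\int\hat g^\sharp A_j\,dv|\lesssim s|z_j^\sharp|$. Therefore
\[
|\partial_t\hat\psi|\lesssim\|\hat g-\hat g^\sharp\|+s|J|e^{-a_2s^2t}+|\hat\Sigma|,
\]
and each term is $O(t^{-5/4})$ in $L^2_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{yz}, \eqref{gk}, \eqref{zk} and \eqref{cG},
\[
[\tilde y_j-z_j]_0\lesssim[z_0]_1+[\hat g]_1+[\hat U]_2+[\hat\cG]_0\lesssim\jt^{-\frac54}.
\]
Combining this with \eqref{recon}, \eqref{first}, \eqref{high}, \eqref{rep} and \eqref{sc1}, we obtain
\begin{equation}\label{reduce}
\|U-U^\sharp\|\lesssim t^{-\frac54}+\sum_j[e^{\lambda_jt}\rho_j]_0+\sum_j[I_j(s\cN_j)]_0,\qquad t\ge1 .
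\end{equation}
The bound \eqref{sc1} gives only $O(t^{-3/4})$ for the last sum, so we must use the structure of $\cN_j$.

\medskip
\emph{Step 1. The radial part of the solution.} Let $U^\flat=(m^\flat\cdot v\sqrt M,E^\flat)$, where
\[
\hat m^\flat=-\ii\cM\frac\omega s\,e^{-a_1s^2t}\sin\vartheta,\qquad \hat E^\flat=-\ii\cM\frac\omega s\,e^{-a_1s^2t}\cos\vartheta .
\]
Then $U^\flat=e^{\ii t}U_++e^{-\ii t}U_-$ with $U_\pm=t^{-1}V_\pm(x/\sqrt t)$. The vector fields which make up $V_\pm$ are multiples of $\nabla\Delta^{-1}$ applied to complex radial Gaussians. Hence $V_\pm$ is odd in $x$, and $|V_\pm|+|x||\nabla V_\pm|\lesssim(1+|x|)^{-2}$. It follows that
\begin{equation}\label{Upm}
\|U_\pm\|\lesssim t^{-\frac14},\quad \|\partial_tU_\pm\|\lesssim t^{-\frac54},\quad \|U_\pm\|_\infty\lesssim t^{-1},\quad \big\||x|^{\frac14}U_\pm\big\|\lesssim t^{-\frac18}.
\end{equation}
Let $\varepsilon(t)=\|U-U^\flat\|$. By \eqref{profile},
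\[
|\hat U^\sharp-\hat U^\flat|\lesssim e^{-cs^2t}\big(1+s+s^{-1}|\hat n_0-\cM|\big).
\]
With \eqref{first}, this gives
\begin{equation}\label{eps}
\varepsilon(t)=o(t^{-\frac14}),\qquad\text{and}\qquad \varepsilon(t)\lesssim t^{-\frac34}\ \text{ under \eqref{moments}.}
\end{equation}

\emph{Step 2. The critical terms.} Put $\cG^\flat=\cG(U^\flat,U^\flat)$, and let $G^\flat$, $\Sigma^\flat$ be the corresponding $G$, $\Sigma$. We examine $\Xi_j\hat\cG^\flat$ for each mode.

Let $j=2,3$. The fields $m^\flat$ and $E^\flat$ are radial. So $G^\flat(Ox,Ov)=G^\flat(x,v)$ and $\Sigma^\flat(Ox)=O\Sigma^\flat(x)O^T$ for every orthogonal matrix $O$. Take $O=\mathsf R_j$, which fixes $\xi$. Then $\hat G^\flat(\xi,\cdot)$ is even under $\mathsf R_j$, and $c^j\cdot\hat\Sigma^\flat\omega=0$. Since $\phi_{j,1}=\ii\varphi_j$ is odd under $\mathsf R_j$, we get $\Xi_j\hat\cG^\flat=0$.

Let $j=0$. The function $m^\flat\cdot v\sqrt M$ is odd in $v$, so $G^\flat$ is even in $v$. Since $\phi_{0,1}=\ii\varphi_0$ is odd in $v$ and $c^0=0$, we get $\Xi_0\hat\cG^\flat=0$.

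Let $j=\pm1$. By bilinearity, $\Xi_j\hat\cG^\flat=\sum_{l=0,\pm2}e^{\ii lt}H_l$, and the $H_l$ satisfy \eqref{slow} by \eqref{Upm}. None of these frequencies is resonant with $\mu_j=\pm\ii$.

There remains the flux $\psi\times E$ in $\cN_0$. By \eqref{profile}, $E^\sharp=e^{\ii t}E_++e^{-\ii t}E_-$ with $|\hat E_\pm|+s^{-2}|\partial_t\hat E_\pm|\lesssim(1+s^{-1})e^{-a_1s^2t}$. So $E_\pm$ satisfy the first three bounds in \eqref{Upm}. By \eqref{psi}, the functions $\omega\cdot\widehat{\psi\times E_\pm}$ satisfy \eqref{slow}. Their frequencies $\pm1$ are not resonant with $\mu_0=0$.

Thus \eqref{sc2} applies to every $j$, with
\begin{equation}\label{Nstar}
\cN_j^*=\Xi_j(\hat\cG-\hat\cG^\flat)+\delta_{j0}\,\ii\kappa\,\omega\cdot\big(\psi\times(E-E^\sharp)\big)^{\wedge}.
\end{equation}
We have $\cG-\cG^\flat=\cG(U-U^\flat,U)+\cG(U^\flat,U-U^\flat)$. So \eqref{H1}, \eqref{Upm} and Lemma \ref{lem:first} give
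\[
\sup_\xi|\cN_j^*|\lesssim t^{-\frac14}\varepsilon(t)+t^{-1},\qquad [\cN_j^*]_0\lesssim t^{-1}\varepsilon(t)+t^{-\frac74}.
\]
Therefore, for $t\ge2$,
\begin{equation}\label{key}
[I_j(s\cN_j)]_0\lesssim t^{-\frac54}\ln t+t^{-\frac54}\int_1^{t/2}\tau^{-\frac14}\varepsilon(\tau)\,d\tau+t^{-\frac12}\sup_{t/2\le\tau\le t}\varepsilon(\tau).
\end{equation}

\emph{Step 3. Proof of the first part.} By \eqref{eps}, the right side of \eqref{key} is $o(t^{-3/4})$. By dominated convergence, so is $[e^{\lambda_jt}\rho_j]_0$. Hence \eqref{reduce} gives $\|U-U^\sharp\|=o(t^{-3/4})$.

Interpolating with \eqref{first} at an order $k'\in(k,2)$, we obtain the first estimate in \eqref{main1}. The second follows from the Gagliardo-Nirenberg inequality between the orders $0$ and $7/4$. The statements on $\PP_1f$ are contained in Lemma \ref{lem:first}.

\medskip
\emph{Step 4. The initial values under \eqref{moments}.} We claim that $|\rho_j|\lesssim s$. By \eqref{yz} and \eqref{moments}, it suffices to show that
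\begin{equation}\label{E0}
\big|\widehat{|E_0|^2}(\xi)-\widehat{|E_0|^2}(0)\big|\lesssim s .
\end{equation}
Write $n_0=\cM M(x)+\tilde n$, and correspondingly $E_0=\cM V+\tilde E$. The function $|V|^2$ is even and is $O((1+|x|)^{-4})$. Hence $\int(1-\cos x\cdot\xi)|V|^2dx\lesssim s$.

Next, $\int\tilde n\,dx=0$. Also $x\tilde n\in L^1\cap L^{4/3}$ by H\"older's inequality, because $|x|^2\tilde n\in L^1$ and $\tilde n\in L^2$. So $\nabla_\xi\hat{\tilde n}\in L^\infty\cap L^4$, and
\[
|\nabla_\xi\hat{\tilde E}|\lesssim s^{-2}|\hat{\tilde n}|+s^{-1}|\nabla_\xi\hat{\tilde n}|\in L^2_\xi .
\]
Thus $|x|\tilde E\in L^2$, and $\tilde E\cdot(2\cM V+\tilde E)$ has a finite first moment. This proves \eqref{E0}.

Consequently $[e^{\lambda_jt}\rho_j]_0\lesssim t^{-5/4}$. By \eqref{reduce}, \eqref{eps} and \eqref{key},
\begin{equation}\label{log}
\|U-U^\sharp\|\lesssim t^{-\frac54}\ln(1+t),\qquad t\ge1.
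\end{equation}

\emph{Step 5. Removal of the logarithm.} With $D=\int xn_0\,dx$, we have $\hat n_0=\cM-\ii\xi\cdot D+O(s^2)$. Insert this into \eqref{profile}, and note that $\varphi_{\pm1}$ is even in $\omega$. We find that $\hat U^\sharp-\hat U^\flat$ is an even function of $\xi$, up to an error $O(s(1+s)e^{-cs^2t})$.

Split $U-U^\flat=U^{\rm e}+U^{\rm o}$ into its even and odd parts in $x$. By \eqref{eps} and \eqref{log},
\[
\|U^{\rm e}\|\lesssim t^{-\frac34},\qquad \|U^{\rm o}\|\lesssim t^{-\frac54}\ln(1+t).
\]
It follows that $\cG-\cG^\flat$ equals $\cG^{\rm o}=\cG(U^\flat,U^{\rm e})+\cG(U^{\rm e},U^\flat)$, up to a term of size $O(t^{-3/2}\ln(1+t))$ in $L^1_x$. By \eqref{psi} and \eqref{log}, $\psi\times(E-E^\sharp)$ has the same size in $L^1_x$.

Since $U^\flat$ is odd in $x$, so is $\cG^{\rm o}$, and its integral vanishes. Using $|e^{-\ii x\cdot\xi}-1|\le2(s|x|)^{1/4}$ and \eqref{Upm}, we get
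\[
|\hat\cG^{\rm o}|\lesssim s^{\frac14}\big\||x|^{\frac14}U^\flat\big\|\,\|U^{\rm e}\|\lesssim s^{\frac14}t^{-\frac78}.
\]
Hence \eqref{Nstar} satisfies $|\cN_j^*|\lesssim s^{1/4}t^{-7/8}+t^{-3/2}\ln(1+t)$, and also $[\cN_j^*]_0\lesssim t^{-7/4}$ by Step 2. Now \eqref{sc2} gives
\[
[I_j(s\cN_j)]_0\lesssim t^{-\frac54}+t^{-\frac{11}8}\int_1^t\tau^{-\frac78}d\tau+t^{-\frac54}\int_1^t\tau^{-\frac32}\ln(1+\tau)\,d\tau\lesssim t^{-\frac54}.
\]
With \eqref{reduce}, this proves \eqref{main2}.
\end{proof}

\subsection{Optimal time-decay rates}

\begin{thm}\label{rates}
Assume the hypotheses of the first part of Theorem \ref{main}. Let $2\le p\le\infty$, $\delta_p=\frac32(\frac12-\frac1p)$ and $r=1,2,3$.
\begin{enumerate}
\item We have
\begin{align*}
\|m_r\|_p,\ \|E\|_p&\simeq|\cM|\,t^{-\frac14-\delta_p},& \|n\|_p,\ \|\PP_1f\|_p&\simeq|\cM|\,t^{-\frac34-\delta_p},\\
\|q\|_p&\simeq(|\cM|+|\cE|)\,t^{-\frac34-\delta_p},& \|m^\perp\|_p&\simeq|J|\,t^{-\frac34-\delta_p}.
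\end{align*}
\item Suppose that $\cM=0$ and $\int|x||n_0|\,dx<\infty$, and let $D=\int xn_0\,dx$. Then
\begin{gather*}
\|m_r\|_p,\ \|E\|_p\simeq(|J|+|D|)\,t^{-\frac34-\delta_p},\\
\|n\|\simeq(|J|+|D|)\,t^{-\frac54},\qquad \|\PP_1f\|\simeq(|J|+|D|+|\cE|)\,t^{-\frac54}.
\end{gather*}
\item In all cases,
\begin{equation}\label{exact}
\|U(t)\|=\bigg(\|e^{a_1t\Delta_x}E_0\|^2+\frac1{(8\pi t)^{3/2}}\Big(\frac{|J|^2}{3a_1^{3/2}}+\frac{2|J|^2}{3a_2^{3/2}}+\frac{\cS^2}{a_0^{3/2}}\Big)\bigg)^{\frac12}+o(t^{-\frac34}).
\end{equation}
In particular $t^{1/2}\|U(t)\|^2\to\cM^2/(4\pi^{3/2}\sqrt{2a_1})$.
\end{enumerate}
The constants in $\simeq$ depend only on the collision kernel and on $p$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, each quantity may be replaced by the corresponding component of $U^\sharp$. For $m^\perp$ in $L^p$ we use the first estimate in \eqref{main1} and the Gagliardo-Nirenberg inequality. For $n$ in the second part we use $\|n-n^\sharp\|=\|\nabla_x(E-E^\sharp)\|=o(t^{-5/4})$.

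In \eqref{profile}, replace $\hat n_0$ by $\cM$ in the first part and by $-\ii\xi\cdot D$ in the second. In each component, keep only the terms of the order in $s$ that corresponds to the stated rate. By the Hausdorff-Young inequality and dominated convergence, this changes the norm by $o(\cdot)$ of that rate.

Each component now has the form $t^{-\alpha}\Upsilon(t,x/\sqrt t)$. Here $\tau\mapsto\Upsilon(\tau,\cdot)$ is continuous and $2\pi$-periodic with values in $L^p$. It depends linearly on the parameters that appear in the corresponding coefficient of the theorem. By compactness, it suffices to show that this linear map is injective for each fixed $\tau$.

Since $b_1>0$, the three functions
\[
e^{-a_1s^2}\cos(\tau+b_1s^2),\qquad e^{-a_1s^2}\sin(\tau+b_1s^2),\qquad e^{-as^2}
\]
are linearly independent on $s>0$ for every $a>0$. With \eqref{profile}, this gives injectivity for $n$, $E$, $m_r$, $m^\perp$ and $q$. For $g^\sharp$, note also that $\varphi_{\pm1}\neq0$, and that $\varphi_0,\varphi_2,\varphi_3$ are nonzero and have different parities under $\mathsf R_2,\mathsf R_3$. So $\Upsilon(\tau,\cdot)=0$ forces each leading coefficient to vanish. This means $\cM=0$ in the first part. In the second part it means $\omega\cdot(J\pm\ii D)=0$ for all $\omega$, and $\cS=\cE=0$.

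To prove \eqref{exact}, observe that
\[
|\hat m^\sharp|^2+|\hat E^\sharp|^2=e^{-2a_1s^2t}\big(|\omega\cdot J|^2+|\hat E_0|^2\big)+e^{-2a_2s^2t}|J-(\omega\cdot J)\omega|^2 .
\]
By Plancherel's theorem, the bracket in \eqref{exact} equals $\|m^\sharp\|^2+\|E^\sharp\|^2+\|q^\sharp-\kappa n^\sharp\|^2$. It differs from $\|U^\sharp\|^2$ by $O(t^{-3/2})$, and by $o(t^{-3/2})$ if $\cM=0$. If $\cM\ne0$, the bracket is of order $t^{-1/2}$. In both cases the square roots differ by $o(t^{-3/4})$. Finally,
\[
t^{\frac12}\|e^{a_1t\Delta_x}E_0\|^2\to\frac{\cM^2}{2\pi^2}\int_0^\infty e^{-2a_1s^2}ds=\frac{\cM^2}{4\pi^{3/2}\sqrt{2a_1}}.\qedhere
\]
\end{proof}

\begin{rem}\rm
The first half of \cite[Theorem 4.2]{LYZ} assumes that $\inf_{|\xi|\le r_0}|\hat n_0|>0$, together with a condition on $\hat q_0$. Theorem \ref{rates} shows that $\cM\ne0$ alone is sufficient, and that it is necessary. The second half assumes that $\inf_{|\xi|\le r_0}|\omega\cdot\hat m_0(\xi)|>0$. This cannot hold for $m_0\in L^1$, as one sees by letting $\xi\to0$ in a direction orthogonal to $J$. The second part of Theorem \ref{rates} gives the exact conditions for those rates.
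\end{rem}

\section{Further discussions}\label{sec5}

\subsection{Decay rate of the temperature}

In \cite[Section 5.1]{LYZ} the temperature is defined by $\Theta=q-|m|^2/\sqrt6$, and the bound $\|\Theta\|\lesssim t^{-3/4+\epsilon}$ is proved. The loss is attributed there to the coupling with the microscopic part. In fact there is no loss.

\begin{thm}
Under the hypotheses of the first part of Theorem \ref{main}, for $2\le p\le\infty$,
\[
\|\Theta-q^\sharp\|_p=o\big(t^{-\frac34-\delta_p}\big),\qquad \|\Theta\|_p\simeq(|\cM|+|\cE|)\,t^{-\frac34-\delta_p}.
\]
\end{thm}

\begin{proof}
By \eqref{H1}, $\||m|^2\|_p\le\|m\|_\infty\|m\|_p\lesssim t^{-5/4-\delta_p}$. Now apply Theorems \ref{main} and \ref{rates}.
\end{proof}

The temperature therefore has the same rate $t^{-3/4}$ as for the Navier-Stokes-Poisson system \cite{ZLZ}. Its amplitude contains a nonlinear contribution. With $H(t,x)=(4\pi a_0t)^{-3/2}e^{-|x|^2/(4a_0t)}$, Theorem \ref{main} gives
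\begin{equation}\label{heat}
q-\kappa n=\Big(\int q_0\,dx-\kappa\cM+\frac1{\sqrt6}\|E_0\|^2\Big)H+o(t^{-\frac34})\quad\text{in }L^2_x .
\end{equation}
Thus the whole initial energy of the field ends up in the heat wave, as was found for the bipolar system in \cite{TXZ}.

\subsection{Sharpness of the error estimates}\label{sec:sharp}

Take data satisfying the hypotheses of Theorem \ref{main} and \eqref{moments}, with $\cS\ne0$. The translate $f_0(x-x_0,v)$ satisfies the same hypotheses and has the same $\cS$. Its solution is the translate of the original one, but the profile $\cS H$ of $q-\kappa n$ is unchanged. So the sum of the errors for the two solutions is at least
\[
c\,|\cS|\,\|H(t,\cdot-x_0)-H(t,\cdot)\| .
\]
For fixed $x_0\ne0$, this is asymptotic to a positive multiple of $t^{-5/4}$. Hence \eqref{main2} cannot be improved to $o(t^{-5/4})$.

For fixed $t$ and $|x_0|\to\infty$, the same quantity tends to a positive multiple of $t^{-3/4}$. Hence the first estimate in \eqref{main1}, with $k=0$, holds with no rate that is uniform over the data \eqref{Ahard} or \eqref{Asoft}.

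\section{Appendix}

We collect the bilinear estimates used above. They are of a standard type, and we include the proofs for completeness. All norms are in the variable $v$.

\begin{lem}
For $-3<\gamma\le1$,
\begin{equation}\label{bil1}
\Big|\int G(U_1,U_2)\phi\,dv\Big|\lesssim|U_1|\,|U_2|\,\|\jv^8\phi\|_{H^2}.
\end{equation}
For $0\le\gamma\le1$,
\begin{equation}\label{bil2}
\|G(U_1,U_2)\|\lesssim|U_1|\,\|f_2\|_Y+\|f_1\|_Y|U_2| .
\end{equation}
For $-3<\gamma<0$,
\begin{equation}\label{bil3}
\|wG(U_1,U_2)\|\lesssim(\|f_1\|_Y+|E_1|)\|f_2\|_Y,\qquad \|w\Gamma(f,f)\|\lesssim\|f\|^{\frac1{14}}\|f\|_Y^{\frac{27}{14}}.
\end{equation}
\end{lem}

\begin{proof}
The terms containing $E_1$ are estimated directly, after an integration by parts in the case of \eqref{bil1}. It remains to treat
\[
\Gamma(f,h)=\iint B\sqrt{M_*}\,(f_*'h'-f_*h)\,d\eta\,dv_* .
\]
The change of variables $(v,v_*)\mapsto(v',v_*')$ gives
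\[
\int\Gamma(f,h)\phi\,dv=\iiint Bf_*h\big(\sqrt{M_*'}\phi'-\sqrt{M_*}\phi\big).
\]
By Sobolev's inequality and conservation of energy, the last factor is at most $C(1+|v|^2+|v_*|^2)^{-4}\|\jv^8\phi\|_{H^2}$. The kernel $|v-v_*|^\gamma(1+|v|^2+|v_*|^2)^{-4}$ is bounded on $L^2$ by Schur's test. This proves \eqref{bil1}.

Next, the Cauchy-Schwarz inequality gives
\[
|\Gamma(f,h)|^2\le2\nu(v)\iint B\big(|f_*'h'|^2+|f_*h|^2\big)d\eta\,dv_* .
\]
If $\gamma\ge0$, then $(\nu(v)+\nu(v'))|v-v_*|^\gamma\lesssim\jv^2+\langle v_*\rangle^2$. Integrating in $v$, we obtain $\|\Gamma(f,h)\|\lesssim\|\jv f\|\|h\|+\|f\|\|\jv h\|$, and hence \eqref{bil2}.

If $\gamma<0$, then $\nu$ is bounded and $w(v)\le w(v')w(v_*')$. Since $|v|^\gamma\in L^1+L^\infty$, Young's inequality gives
\[
\|w\Gamma(f,h)\|^2\lesssim\iint|v-v_*|^\gamma|(wf)_*|^2|wh|^2dv_*dv\lesssim\|wf\|_{L^4}^2\|wh\|_{L^4}^2+\|wf\|^2\|wh\|^2 .
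\]
Finally, $\|wf\|_{L^4}+\|wf\|\lesssim\|wf\|^{1/4}\|f\|_Y^{3/4}$. Since $2|\gamma|<6$, we also have $\|wf\|\le\|f\|^{1/7}\|\jv wf\|^{6/7}$. These inequalities give \eqref{bil3}.
\end{proof}

\end{document}
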